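\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\renewcommand{\AA}{\mathbb A}
\newcommand{\hf}{[\tfrac12]}
\newcommand{\bW}{\mathbf W}
\newcommand{\bh}{\mathbf h}
\newcommand{\uW}{\underline{\mathrm W}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\tG}{\widetilde G}
\DeclareMathOperator{\W}{W}
\DeclareMathOperator{\KO}{KO}
\DeclareMathOperator{\RO}{RO}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sper}{Sper}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\bo}{bo}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}

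\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmi}{Theorem}
\renewcommand{\thethmi}{\Alph{thmi}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{num}[thm]{}
\numberwithin{equation}{thm}

\title{Witt groups of real quotient stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute, away from the prime $2$, the Witt groups of a smooth real quotient stack $[X/G]$,
for an arbitrary linear algebraic group $G$. They form an explicit direct factor of the equivariant
real K-theory of $X(\CC)$. We deduce that the Borel character identifies the graded pieces of the
rational Witt groups of $[X/G]$ with its Witt-sheaf cohomology, which answers a question of
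Mantovani, Matszangosz and Wendt. For finite stabilizers, we also determine the part of the Witt groups
which this cohomology does not see.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Quadratic forms and real points}

By Pfister's local-global principle, a quadratic form over a field is determined, up to $2$-primary
torsion in the Witt ring, by its signatures. Brumfiel \cite{Bru} found the global form of this principle.
A symmetric bundle on a real variety $X$ splits over $X(\RR)$ into a positive and a negative part, and
for affine $X$ the difference of these two bundles gives an isomorphism
$$
\W(X)\hf\simeq \KO(X(\RR))\hf.
$$
Karoubi, Schlichting and Weibel \cite{KSW} extended and sharpened this result. Its counterpart for the
cohomology of the Witt sheaf $\uW$ is due to Jacobson \cite{Jac}, and both fit into Bachmann's description
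of real \'etale motivic homotopy theory \cite{Bac}. With rational coefficients, the two theories are linked
by the Witt part of the \emph{Borel character} of D\'eglise and Fasel \cite{DF}, which rests on work of
Ananyevskiy, Levine and Panin \cite{ALP}. For a smooth variety $X$, it is an isomorphism
\begin{equation}\label{eq:bo}\tag{Bo}
\bo:\W^i(X)_\QQ\xrightarrow{\ \sim\ }\bigoplus_{j\equiv i\ (4)}H^j(X,\uW)_\QQ.
\end{equation}

\subsection*{The case of stacks}

Let now $G$ be a linear algebraic group over $\RR$ acting on $X$. Mantovani, Matszangosz and Wendt
\cite{MMW} have shown that the equivariant cohomology $H^*_G(X,\uW)\hf$ is still the cohomology of a space
of real points, to which all real $G$-torsors contribute. The equivariant Witt groups $\W^*_G(X)$ are less
well understood. In \cite[\S 1.4]{MMW}, these authors ask whether, in analogy with \eqref{eq:bo}, there is
an isomorphism
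\begin{equation}\label{eq:question}\tag{Q}
\gr^\bullet \W^0_G(\RR)\otimes\QQ\simeq H^\bullet(BG,\uW)\otimes\QQ
\end{equation}
for a suitable filtration on the Witt ring of representations. They point out that the ranks do not seem to
match for finite groups, and they ask what the picture should be for a general quotient stack.

The difficulty is that Brumfiel's theorem fails if it is transposed literally. There are stacks without any
real point whose Witt ring is not torsion (Example~\ref{ex:gerbe}). One has to take into account all points
$x\in X(\CC)$ which satisfy $\bar x=gx$ for some $g\in G(\CC)$, whether or not $g$ is a cocycle.

\subsection*{The comparison theorem}

The Lie group $\tG=G(\CC)\rtimes\Gal(\CC/\RR)$ acts on $X(\CC)$. Choose a maximal compact subgroup
$K\subset\tG$, and let $\varepsilon:K\to\{\pm1\}$ be the projection to the Galois group, which we also regard
as an element of the real representation ring $\RO(K)$. Our main result is the following.

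\begin{thmi}[see Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]\label{thm:A}
Let $G$ be a linear algebraic group over $\RR$ and $X$ a smooth $G$-quasi-projective variety.
For every integer $i$ there is an isomorphism, natural in $X$,
$$
\W^i_G(X)\hf\simeq \KO^i_K\big(X(\CC)\big)\hf\big/(1+\varepsilon).
$$
The same holds with supports in any closed $G$-stable subset of $X$.
\end{thmi}

There is no hypothesis on the action, and $G$ need not be connected or reductive. For the trivial group, the
right-hand side is $\KO^i(X(\RR))\hf$ and we recover the results quoted above. A first consequence is a form of
Pfister's principle for stacks: $\W_G^*(X)$ is $2$-primary torsion if and only if complex conjugation fixes no
$G(\CC)$-orbit (Corollary~\ref{cor:pfister}).

\subsection*{The equivariant Borel character}

Let $J\subset \W^0_G(\RR)_\QQ$ be the kernel of the augmentation to $H^0(BG,\uW)_\QQ$. It consists of the
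classes whose twists by all real $G$-torsors have signature zero. Applying \eqref{eq:bo} to the algebraic
Borel construction, one gets a character on $\W^i_G(X)_\QQ$, together with a coniveau filtration.

\begin{thmi}[see Theorem~\ref{thm:borel}]\label{thm:B}
Under the assumptions of Theorem~\ref{thm:A}, the following assertions hold.
\begin{enumerate}
\item The coniveau filtration and the $J$-adic filtration define the same topology on $\W^i_G(X)_\QQ$,
and the Borel character induces an isomorphism
$$
\big(\W^i_G(X)_\QQ\big)^\wedge_J\simeq\prod_{j\equiv i\ (4)}H^j_G(X,\uW)_\QQ.
$$
\item For the coniveau filtration, $\gr^j\W^i_G(X)_\QQ$ is $H^j_G(X,\uW)_\QQ$ if $j\equiv i \bmod 4$, and is
zero otherwise.
\end{enumerate}
\end{thmi}

Thus \eqref{eq:question} holds for every $G$ in the degrees divisible by $4$, and the other degrees are
accounted for by the shifted Witt groups. The discrepancy observed for finite groups comes from the fact that
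the filtration is not separated. The theorem also applies to the adjoint quotient $[G/G]$ considered in
\cite[\S 1.5]{MMW}. When the stabilizers are finite, we can describe what is lost in the completion.

\begin{thmi}[see Theorem~\ref{thm:deloc}]\label{thm:C}
Assume in addition that $G$ acts with finite stabilizers. Then
$$
\big(\W^i_G(X)\oplus\W^{i+2}_G(X)\big)\otimes\CC\simeq
\bigoplus_{(g)}\ \bigoplus_{j\equiv i\ (2)}H^j\big(X(\CC)^g/Z_K(g),\CC\big),
$$
where $(g)$ runs over the conjugacy classes of $K$ such that $\varepsilon(g)=-1$.
\end{thmi}

\subsection*{Related works and scope}

Theorem~\ref{thm:B} is a quadratic counterpart of the equivariant Riemann--Roch theorem of Edidin and Graham
\cite{EG}. An integral completion theorem in hermitian K-theory was obtained for symplectic groups by
Hornbostel, Rohrbach and Zibrowius \cite{HRZ}. The strategy for Theorem~\ref{thm:A}, a noetherian induction
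which ends with a family of orbits, is the one used by Thomason \cite{Tho} in K-theory. Our topological Witt
groups are an equivariant version of those of \cite{KSW}. The d\'evissage is that of Balmer and Walter
\cite{BW}, and Proposition~\ref{prop:generic} is a geometric variant of the local-global principles of
Lewis--Unger \cite{LU} and Astier--Unger \cite{AU} for algebras with involution.

We work over $\RR$ throughout. Our results say nothing about $2$-primary torsion, and in particular they do
not decide the integral completion problem which is also raised in \cite{MMW}.

\subsection*{Plan}

In Section~\ref{sec:top} we construct a topological Witt theory, compare it with real K-theory and prove its
Thom isomorphism. Section~\ref{sec:orbits} treats generic families of orbits. The proof of
Theorem~\ref{thm:A} is completed in Section~\ref{sec:main}, and Theorems~\ref{thm:B} and~\ref{thm:C} are
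proved in Section~\ref{sec:borel}.

\section*{Notation and conventions}

A \emph{$G$-variety} is a smooth $\RR$-scheme with an action of $G$ which embeds equivariantly, as a locally
closed subscheme, in the projective space of a representation. Coherent equivariant sheaves on a $G$-variety
have finite resolutions by equivariant vector bundles.

We use the L-theory spectrum of a $\ZZ\hf$-linear dg category with weak equivalences and duality, as in
\cite[\S 7]{Schl}. Its homotopy group $\pi_{-i}$ is Balmer's Witt group $\W^i$ (see \cite{Bal}). It commutes with
filtered colimits and sends Verdier sequences to fibre sequences. For projective modules over a ring with
involution, one gets Ranicki's projective L-groups: $\W^i$ is $4$-periodic, and is the Witt group of
$\pm$-symmetric forms for even $i$, and of $\pm$-symmetric formations for odd $i$.

If $L$ is an equivariant line bundle on a $G$-variety $X$, we write $\bW_G(X,L)$ for the spectrum attached to
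bounded complexes of equivariant vector bundles, with the duality $E\mapsto E^\vee\otimes L$. For $Z\subset X$
closed and $G$-stable, $\bW_{G,Z}(X,L)$ is the fibre of the restriction to $X-Z$. Its homotopy groups
$\W^i_{G,Z}(X,L)$ are the Witt groups of the complexes which are acyclic outside $Z$. A trivial twist is omitted.

Topological spaces are locally compact and Hausdorff. A $K$-space is \emph{tame} if it has the equivariant
homotopy type of a finite $K$-CW complex. Smooth $K$-manifolds are $K$-CW complexes, which are finite in the
compact case \cite{Ill}.

\section{Topological Witt theory}\label{sec:top}

In this section $K$ is any compact Lie group equipped with a continuous homomorphism
$\varepsilon:K\to\{\pm1\}$. We put $K^\pm=\varepsilon^{-1}(\pm1)$.

\subsection{Definition and basic properties}

\begin{num}
A \emph{Real bundle} on a $K$-space $Y$ is a complex vector bundle with a lift of the action of $K$, for which
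$K^+$ acts linearly and $K^-$ antilinearly. These form an additive category $\Vect_K(Y)$, and a Real line bundle
$L$ defines on it the duality $E\mapsto E^\vee\otimes L$, where $E^\vee$ is the complex dual. If $Y$ is compact,
exact sequences of Real bundles split, and every Real bundle is a direct factor of a constant bundle
$Y\times M$ (apply \cite[Prop.~2.4]{Seg} to the underlying real bundle and complexify).
\end{num}

\begin{df}
For compact $Y$, let $\bh(Y,L)$ be the L-theory spectrum of $\Vect_K(Y)$ for this duality, with $2$ inverted.
In general we put
$$
\bh(Y,L)=\holim_{C}\ \bh(C,L),
$$
where $C$ runs over the compact $K$-stable subsets of $Y$. For $Y'\subset Y$, we let $\bh(Y,Y';L)$ be the fibre
of $\bh(Y,L)\to\bh(Y',L)$, and we write $h^i=\pi_{-i}\bh$.
\end{df}

For a closed subgroup $H\subset K$, the theory for $K$ evaluated on $K\times^HY$ is the theory for $H$ evaluated
on $Y$.

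\begin{prop}\label{prop:cohomology}
The functor $\bh(-,L)$ is homotopy invariant. It satisfies the Mayer--Vietoris property for a cover by two
stable open subsets, and for a cover of a compact space by two stable closed subsets.
\end{prop}

\begin{proof}
Let $C=C_1\cup C_2$ be compact. Consider the bundles $P=M\oplus (M^\vee\otimes L)$ on $C$, for $M$ constant,
with their hyperbolic forms. The categories of Real bundles on $C$, $C_1$, $C_2$ and $C_1\cap C_2$ are the
filtered unions of the categories of projective modules over the endomorphism rings of the restrictions of $P$.
For each $P$, these four rings form a cartesian square of rings with involution, whose maps are surjective by
Tietze's theorem. L-theory satisfies excision for such a square up to a change of decorations
\cite[\S 6.3]{Ran2}, and a change of decorations only affects $2$-primary torsion. This proves the closed case.
The open case follows by taking the limit over the pairs of compact subsets of the two open sets.

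For homotopy invariance we may assume that $Y$ is compact. It suffices to show that every class on
$Y\times[0,1]$ is pulled back from $Y$. This is true for bundles. If $b_t$ is a family of nondegenerate forms on
a fixed bundle, write $b_t=b_s(u\,\cdot,\cdot)$. For $t$ close to $s$, the binomial series gives a self-adjoint
square root of $u$, which is an isometry from $b_t$ to $b_s$. After subdividing $[0,1]$, we see that every form
is isometric to a pullback. This settles the even degrees.

In odd degrees, a class is represented by a formation $[E;\Lambda_0,\Lambda_1]$, where we may take $E$ to be a
pullback. Recall from \cite{Ran1} that $[E;\Lambda_0,\Lambda_1]+[E;\Lambda_1,\Lambda_2]=[E;\Lambda_0,\Lambda_2]$,
and that the class of two lagrangians with a common lagrangian complement is zero. Choose an invariant hermitian
metric for which the form of $E$ is unitary, so that the orthogonal of a lagrangian is a lagrangian.
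Given a lagrangian $\Lambda$, put $\Lambda^s(y,t)=\Lambda(y,\min(s,t))$. For $s'$ close to $s$, the orthogonal
of $\Lambda^s$ is a complement of $\Lambda^{s'}$. Hence $[E;\Lambda,\Lambda^0]=0$, and $\Lambda^0$ is a
pullback. Applying this to $\Lambda_0$ and $\Lambda_1$ gives the result.
\end{proof}

\begin{lm}\label{lm:local}
Let $f_1,\dots,f_n:Y\to\RR$ be continuous functions such that $f_j(gy)=\varepsilon(g)f_j(y)$, and let $T$ be
their common zero set. If $T=\emptyset$, then $\bh(Y,L)=0$. If $Y$ is a smooth $K$-manifold and $T$ a
submanifold, then $\bh(Y,L)\to\bh(T,L)$ is an equivalence.
\end{lm}

\begin{proof}
For the first assertion, Mayer--Vietoris reduces us to $n=1$. Then $Y$ is induced from $K^+$, the category of
Real bundles is $\CC$-linear, and multiplication by $\sqrt{-1}$ is an isometry between any form and its opposite.
So the Witt groups are killed by $2$. For the second assertion, cover $Y$ by $Y-T$ and an invariant tubular
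neighbourhood of $T$.
\end{proof}

\subsection{Comparison with real K-theory}

Given an $\RO(K)$-module $M$, we write $M^-=M\hf/(1+\varepsilon)$. This is an exact functor, because
$\varepsilon^2=1$. Characters embed the ring $\RO(K)^-$ in the ring of functions on $K^-$.

\begin{prop}\label{prop:KO}
For compact $Y$ there is a natural ring isomorphism $h^0(Y)\simeq\KO^0_K(Y)^-$. For pairs of tame spaces, it
induces natural $\RO(K)^-$-linear isomorphisms $h^i(Y,Y')\simeq\KO^i_K(Y,Y')^-$ for all $i$.
\end{prop}

\begin{proof}
A real $K$-bundle $V$ with an invariant metric gives a Real bundle $V\otimes\CC$ with a symmetric form.
Conversely, let $(E,b)$ be a Real bundle with a nondegenerate symmetric form. Choose an invariant hermitian
metric and write $b(v,w)=\langle v,Aw\rangle$. After modifying the metric by $|A|$, the operator $A$ is an
antilinear involution which commutes with $K$, and $(E,b)$ comes from its fixed bundle. Invariant metrics form a
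convex set, so this bundle is well defined up to isomorphism. Thus the Grothendieck ring of symmetric forms is
$\KO^0_K(Y)$.

The hyperbolic form on a Real bundle $E$ corresponds to the underlying real bundle $E_\RR$. Multiplication by
$\sqrt{-1}$ gives $E_\RR\otimes\varepsilon\simeq E_\RR$, and $(V\otimes\CC)_\RR=(1+\varepsilon)V$. After inverting
$2$, the hyperbolic forms therefore span the ideal $(1+\varepsilon)$. This proves the first assertion.

By Proposition~\ref{prop:cohomology}, $h^*$ is a cohomology theory on finite $K$-CW complexes. For $i\leq0$, both
sides of the second assertion are thus the reduced groups in degree $0$ of the same suspension of the mapping cone.
For $i>0$, we use that both theories are $8$-periodic.
\end{proof}

\subsection{The Thom isomorphism}

\begin{num}
Let $\pi:N\to Y$ be a Real bundle of rank $c$. The Koszul complex $\kappa_N=\Lambda^\bullet\pi^*N^\vee$ is acyclic
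outside the zero section, and the wedge product gives it a nondegenerate form with values in
$\pi^*\det N^\vee[c]$. Tensoring with it defines a map of cohomology theories on spaces over $Y$,
\begin{equation}\label{eq:thom}
\kappa_N:h^i(Y,L\otimes\det N)\longrightarrow h^{i+c}(N,N-0;\pi^*L).
\end{equation}
Up to sign, $\kappa_{N\oplus N'}$ is the product of $\kappa_N$ and $\kappa_{N'}$.
\end{num}

\begin{lm}\label{lm:euler}
Let $V$ be a Real representation of $K$ and $g\in K^-$. The restriction of $\kappa_{V\oplus V}$ to the origin,
tensored with $\det V$, is a Witt class with untwisted coefficients. If $\dim V$ is even, its character at $g$
is $\pm\det_\CC(1-g^2\,|\,V)$.
\end{lm}

\begin{proof}
The first assertion holds because $\det(V\oplus V)=(\det V)^{\otimes2}$. For the second one, we may assume that
$K$ is topologically generated by $g$. If $v$ is an eigenvector of $g^2$, then $v$ and $gv$ span a stable
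subspace. So $V$ is a sum of stable subspaces of dimension at most $2$, and by multiplicativity we are reduced to
these. At the origin, the differential of the Koszul complex vanishes, so its Witt class is that of its middle term.

In dimension $1$, this term is $V^\vee\oplus V^\vee$, which is hyperbolic; and indeed $g^2=1$.
In dimension $2$, it is Witt equivalent to $V^\vee\otimes V^\vee$. After tensoring with $\det V$, we get
$\End(V)$ with plus or minus the determinant form. The determinant is positive definite on the real subspace
$\RR\cdot\mathrm{SU}(V)\simeq\HH$. Write $g=\lambda u\jmath$, with $|\lambda|=1$, $u\in\mathrm{SU}(V)$, and
$\jmath$ a quaternionic structure commuting with $\mathrm{SU}(V)$. Then $g^2=-u^2$, and $g$ acts on $\HH$ as
conjugation by $u$. Its trace is
$$
\tr(u)^2=2+\tr(u^2)=2-\tr(g^2)=\det(1-g^2). \qedhere
$$
\end{proof}

\begin{prop}\label{prop:thom}
If $Y$ is tame, the map \eqref{eq:thom} is an isomorphism.
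\end{prop}

\begin{proof}
Say that a Real representation $V$ of $K$ is \emph{good} if \eqref{eq:thom} is an isomorphism for the constant
bundle $V$, for all tame pairs and all twists. By induction on cells, it suffices to check this over a point, for
all closed subgroups of $K$. By the same induction, the proposition follows if all Real representations of all
groups are good.

Put $V'=(V\oplus V^\vee)\otimes_\RR\HH$. It is enough to show that $V'$ is good. Indeed, write $V'=V\oplus V''$
and multiply successively by $\kappa_V$, $\kappa_{V''}$ and $\kappa_V$. Both composites of two consecutive maps
are isomorphisms, hence so is the first map.

We next remove the twist. Over a point, $L$ is given by a homomorphism $K\to\mathrm O(2)$. Pulling back the double
cover $\mathrm O(2)\to\mathrm O(2)$ which squares the rotations, we get a double cover $K'$ of $K$ on which $L$
has a square root. Tensoring with this square root identifies the $L$-twisted theory for $K$ with the direct factor
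of the untwisted theory for $K'$ on which the kernel acts by $-1$. So we may assume that $L$ is trivial.

Let $S^1$ act on $\HH$ by left multiplication, so that $V'$ is a Real representation of $K\times S^1$. It has
trivial determinant and complex dimension divisible by $8$. As a real representation it is quaternionic, hence spin.
By the Thom isomorphism in real K-theory \cite[Th.~6.1]{At} and Proposition~\ref{prop:KO}, for every finite complex
$S$ the module $h^0(S\times V',S\times(V'-0))$ is free over $h^0(S)$ on the spin Thom class $t$. Write
$\kappa_{V'}=ut$, with $u\in\RO(K\times S^1)^-$. If $u$ is a unit, then multiplication by $\kappa_{V'}$ is bijective
in degree $0$ for all $S$. Taking spheres for $S$ and using periodicity, we get the result in all degrees. The same
then holds after restriction to $K$.

To compute $u$, write $V'=V_1\oplus V_1$ with $V_1=(V\oplus V^\vee)\otimes\RR^2$, and restrict to the origin.
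For $g\in K^-\times S^1$, the spin Euler class $e=t|_0$ satisfies
$$
e(g)^2=\det\nolimits_\RR(1-g\,|\,V')=\det\nolimits_\CC(1-g^2\,|\,V')=\det\nolimits_\CC(1-g^2\,|\,V_1)^2,
$$
where the middle equality holds because $g$ is antilinear. By Lemma~\ref{lm:euler}, $u(g)^2e(g)^2=e(g)^2$.
For a fixed component in $K^-$, one has $e(g)\neq0$ for all but finitely many values of the component in $S^1$.
By continuity $u(g)^2=1$ on all of $K^-\times S^1$, that is $u^2=1$.
\end{proof}

\section{Families of orbits}\label{sec:orbits}

From now on $G$, $\tG$, $K$ and $\varepsilon$ are as in the introduction.

\subsection{The comparison map}

\begin{num}\label{num:beta}
An equivariant vector bundle on a $G$-variety $X$ defines a Real bundle on the $K$-space $X(\CC)$. This functor
respects duals and tensor products, and it preserves acyclic complexes. Restricting to compact subsets and taking
fibres, we get natural maps
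$$
\beta:\bW_{G,Z}(X,L)\hf\longrightarrow\bh\big(X(\CC),(X-Z)(\CC);L\big),
$$
which commute with tensoring by a symmetric complex.

The space $X(\CC)$ is tame. Indeed, sending a line to its hermitian projector embeds $X(\CC)$ in a real
representation of $K$, as the difference of two stable real algebraic sets. Adding as a coordinate the inverse of
an invariant polynomial which defines the second set, we make this embedding closed. The square of the norm is then
a proper invariant function with finitely many critical values. So $X(\CC)$ retracts onto a compact $K$-manifold
with boundary.
\end{num}

\begin{lm}\label{lm:orbit}
Let $O$ be a $G$-variety such that $G(\CC)$ is transitive on $O(\CC)$. There is a point $z\in O(\CC)$ such that
$Kz\to O(\CC)$ is a $K$-homotopy equivalence, and such that restriction is an equivalence from the category of
semisimple equivariant bundles on $O$ to $\Vect_K(Kz)$.
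\end{lm}

\begin{proof}
Any compact subgroup of $\tG$ is conjugate to a subgroup of $K$. So we can choose $z$ such that $K_z$ is a maximal
compact subgroup of $\tG_z$. The first assertion is then Mostow's fibration theorem \cite{Mos}. By Galois descent,
equivariant bundles on $O$ are the semilinear representations of $\tG_z$ which are algebraic on $G(\CC)_z$. The
semisimple ones are those on which the unipotent radical of $G(\CC)_z$ acts trivially. The quotient of $G(\CC)_z$ by
this radical is the complexification of $K_z\cap K^+$, and the second assertion follows by the unitary trick.
\end{proof}

In particular, $h^i(O(\CC),L)$ is the Witt group of a semisimple category, with $2$ inverted, and it vanishes
for odd $i$. For $O=\Spec\RR$, we see that every Real representation of $K$ comes from a representation of $G$.

\subsection{Generic families}

\begin{num}\label{num:family}
Let $U$ be a $G$-variety whose irreducible components are permuted transitively by $G$, and let $\omega$ be an
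equivariant line bundle on it. By Rosenlicht's theorem and generic smoothness, after shrinking $U$ there is a smooth
invariant surjection $p:U\to B$ whose geometric fibres are orbits, where $B$ is smooth, affine and integral.
Let $F=\RR(B)$. Equivariant coherent sheaves on the generic fibre $U_F$ are locally free, and they form an abelian
category whose objects have finite length. We let $\cA_F$ be its subcategory of semisimple objects, and we put
$$
\Phi^i(F)=\W^i(\cA_F,\omega)\hf,\qquad \Psi^i(F)=\colim_{B^\circ}\ h^i\big(U_{B^\circ}(\CC),\omega\big),
$$
where $B^\circ$ runs over the dense affine open subsets of $B$. The group $\Phi^i(F)$ vanishes for odd $i$.
Spreading out, we get a $\W(F)\hf$-linear map $\beta:\Phi^i(F)\to\Psi^i(F)$.

We say that a property holds for \emph{general} $b\in B(\RR)$ if it holds on a dense open semialgebraic subset.
An element $y\in\Psi^i(F)$ has a \emph{value} $y(b)\in h^i(U_b(\CC),\omega)$ at a general point $b$.
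\end{num}

\begin{lm}\label{lm:cells}
Any dense open semialgebraic subset of $B(\RR)$ contains another one, $\Omega$, such that for each connected
component $\Omega_j$ and each $b\in\Omega_j$, the inclusion $U_b(\CC)\subset p^{-1}(\Omega_j)$ is a $K$-homotopy
equivalence. Moreover
$$
\Psi^i(F)=\colim_\Omega\ \prod_jh^i\big(p^{-1}(\Omega_j),\omega\big).
$$
Consequently, an element of $\Psi^i(F)$ is determined by its general values, and $\Psi^i(F)=0$ for odd $i$.
\end{lm}

\begin{proof}
As $U(\CC)$ embeds in a representation of $K$, its isotropy groups fall into finitely many conjugacy classes. Let
$H_1,\dots,H_r$ be representatives. By Hardt's theorem \cite[Th.~9.3.2]{BCR}, the given subset has a finite partition
into semialgebraic cells over which all the maps $U(\CC)^{H_l}\to B(\CC)$ are trivial. Let $\Omega$ be the union of
the open cells. The inclusion of the statement is a map of smooth $K$-manifolds which is an equivalence on the
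fixed points of every isotropy group. So it is a $K$-homotopy equivalence.

Lemma~\ref{lm:local}, applied to the imaginary parts of affine coordinates on $B^\circ$, allows us to replace
$U_{B^\circ}(\CC)$ by $p^{-1}(B^\circ(\RR))$. The complement of $\Omega$ has dimension less than $\dim B$, so the sets
$\Omega$ and the sets $B^\circ(\RR)$ are mutually cofinal. This gives the formula, and the last assertion follows
from Lemma~\ref{lm:orbit}.
\end{proof}

\begin{num}\label{num:morita}
Let $A$ be an object of $\cA_F$ with a nondegenerate symmetric $\omega$-valued form. Then $D=\End(A)$ is a semisimple
$F$-algebra with involution. By Morita theory, for even $i$ the group $\W^i(D)\hf$ is the direct factor of $\Phi^i(F)$
which corresponds to the simple constituents of $A$. Using hyperbolic forms, we can arrange that $A$ contains any given
finite set of simple objects.

After shrinking $B$, the object $A$ extends to $U$ and $D$ extends to a locally free algebra with involution $\cD$ on $B$.
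We may also assume that for every closed point $b$, the bundle $A_b$ is semisimple with endomorphism algebra $\cD_b$.
This can be checked after a finite \'etale base change, over which $p$ has a section with flat stabilizer $H$, and $A$
is a sum of copies of representations $V_l$ of $H$ which are generically absolutely simple and pairwise
non-isomorphic. By Burnside's theorem, this last condition means that the coefficient map
$\bigoplus_l\End(V_l)^\vee\to\mathcal O(H)$ is injective. By generic flatness of its cokernel, it remains injective
on the fibres over a dense open subset.

Lemma~\ref{lm:orbit} now shows that for general $b\in B(\RR)$, the group $\W^i(\cD_b)\hf$ is the direct factor of
$h^i(U_b(\CC),\omega)$ which corresponds to the constituents of $A_b$.
\end{num}

\subsection{A local-global principle}

\begin{num}\label{num:pfister}
We recall two classical facts (see \cite[Ch.~3]{Sch} and \cite[Ch.~7]{BCR}). First, signatures identify
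$\W(F)\hf$ with the ring of continuous $\ZZ\hf$-valued functions on the space $\Sper F$ of orderings, and this ring
is also $\colim_\Omega\ZZ\hf^{\pi_0(\Omega)}$. So each component $\Omega_j$ defines an idempotent $e_j\in\W(F)\hf$.
Secondly, if $F'/F$ is finite and $\tr$ is the transfer along the trace, the signature of $\tr(x)$ at an ordering
$P$ is the sum of the signatures of $x$ at the extensions of $P$.
\end{num}

\begin{lm}\label{lm:constant}
Let $D_0$ be a finite-dimensional semisimple $\RR$-algebra with involution, and $F'/\RR$ a formally real field.
For even $i$, the $\W(F')\hf$-module $\W^i(D_0\otimes F')\hf$ is generated by the image of $\W^i(D_0)$.
\end{lm}

\begin{proof}
Factors of $D_0$ exchanged by the involution contribute nothing. By Morita theory, we may assume that $D_0$ is $\RR$,
$\CC$ or $\HH$ with its standard involution, or $\CC$ with the trivial involution. In the last case the groups are
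killed by $2$. In the other cases, hermitian forms have diagonalizations with entries in $F'$, which proves the claim
for them. Skew-hermitian forms are hyperbolic over $\RR$, and are multiples of hermitian forms by $\sqrt{-1}$ over
$\CC$. Over $\HH$, they are sums of forms $\langle q\rangle$ with $q$ a pure quaternion. Choose a nonzero pure
quaternion $q'$ which anticommutes with $q$, and let $s$ be its norm. Then $\bar q'qq'=-sq$, so that
$\langle1,s\rangle\cdot\langle q\rangle=0$. Since $s$ is a sum of squares, $\langle1,s\rangle=2$ in $\W(F')\hf$, and
the group vanishes.
\end{proof}

\begin{prop}\label{prop:generic}
The map $\beta:\Phi^i(F)\to\Psi^i(F)$ is an isomorphism.
\end{prop}

\begin{proof}
We may assume that $i$ is even. Let $x\in\Phi^i(F)$ be in the kernel and let $y\in\Psi^i(F)$. We must show that $x=0$
and that $y$ is in the image.

\emph{Reduction to one algebra.} We claim that there is an object $A$ as in Paragraph~\ref{num:morita} such that
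$x\in\W^i(D)\hf$ and $y(b)\in\W^i(\cD_b)\hf$ for general $b$. Only the second condition needs an argument. By
Lemmas~\ref{lm:orbit} and~\ref{lm:cells}, each $p^{-1}(\Omega_j)$ is equivalent to a single $K$-orbit. So $y$ is
represented there, up to a power of $2$, by a form on a direct factor of a constant bundle $M$, and we can take the same
$M$ for all $j$. This Real representation comes from a representation of $G$. It suffices to choose $A$ containing all
the Jordan--H\"older factors of $\mathcal O_{U_F}\otimes M$, since a composition series spreads out over a dense open
subset of $B$.

\emph{Passage to a constant algebra.} Let $P$ be an ordering of $F$. Over the real closure of $(F,P)$, the algebra with
involution $D$ is extended from $\RR$, by the theorems of Wedderburn, Frobenius and Sylvester. So there is a finite
extension $F'/F$, with an ordering $P'$ above $P$, such that $D\otimes_FF'\simeq D_0\otimes_\RR F'$. After shrinking $B$,
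this extension comes from a finite \'etale cover $B'\to B$ over which $\cD$ is constant. We apply the preceding
constructions to $U\times_BB'\to B'$.

By Lemma~\ref{lm:constant}, we can write $x_{F'}=\sum_je_jw_j$, where $w_j\in\W^i(D_0)\hf$ and the $e_j$ are the
idempotents attached to the components of some dense open subset of $B'(\RR)$. The value of $\beta(x_{F'})$ at a general
point of the $j$-th component is the image of $w_j$. It is zero, so $w_j=0$ by Paragraph~\ref{num:morita}. Hence $x_{F'}=0$.

Similarly, choose $\Omega'\subset B'(\RR)$ as in Lemma~\ref{lm:cells}, small enough for $y$ to be defined over it with
values in $\W^i(D_0)\hf$. Let $w_j$ be the value of $y$ at one point of the component $\Omega'_j$. The class
$y_{F'}-\beta(w_j)$ vanishes on one fibre over $\Omega'_j$, hence on all of them. So $y_{F'}=\beta(x')$, where
$x'=\sum_je_jw_j$.

\emph{Descent.} Choose $e'\in\W(F')\hf$ with signature $1$ at $P'$ and $0$ at the other extensions of $P$, and put
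$e_P=\tr(e')$. Then $e_P$ has signature $1$ at $P$, and $e_Px=\tr(e'x_{F'})=0$. The fibre of $\tr(e'x')$ at a general
$b\in B(\RR)$ is a sum indexed by the closed points of $B'$ above $b$. The non-real points contribute classes killed
by $2$. A real point $b'$ contributes $y(b)$ multiplied by the signature of $e'$ at $b'$. Therefore
$\beta(\tr(e'x'))=e_Py$.

By Paragraph~\ref{num:pfister} and the compactness of $\Sper F$, the elements $e_P$ generate the unit ideal of
$\W(F)\hf$ (which is the zero ring if $F$ has no ordering). Hence $x=0$, and $y$ is in the image of $\beta$.
\end{proof}

\section{The comparison theorem}\label{sec:main}

\subsection{D\'evissage}

\begin{num}\label{num:gysin}
Let $\iota:U\to X$ be an equivariant closed immersion of $G$-varieties, of codimension $c$, with normal bundle $N$.
Let $L$ be an equivariant line bundle on $X$, and put $\omega=\iota^*L\otimes\det N$. For an equivariant vector bundle
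$E$ on $U$, the fundamental local isomorphism reads
\begin{equation}\label{eq:fli}
\mathrm R\mathcal Hom(\iota_*E,L)[c]\simeq\iota_*(E^\vee\otimes\omega).
\end{equation}
It is canonical, hence equivariant, and it commutes with transverse base change. So a $\pm$-symmetric $\omega$-valued
form on $E$, representing a class of even degree $i$, defines a class $\gamma(E)\in\W^{i+c}_{G,U}(X,L)$. If $\iota$ is
the zero section of $N$ and $L$ is pulled back from $U$, the Koszul resolution shows that $\gamma(E)=\pm\kappa_N\otimes E$.
\end{num}

\begin{lm}\label{lm:purity}
There is an isomorphism
$$
\theta:h^i\big(U(\CC),\omega\big)\longrightarrow h^{i+c}\big(X(\CC),(X-U)(\CC);L\big),
$$
compatible with restriction to stable open subsets of $X$, such that $\beta\gamma(E)=\pm\theta\beta(E)$, with a sign
depending only on $i$ and $c$.
\end{lm}

\begin{proof}
Let $\mathfrak X\to\AA^1$ be the deformation to the normal cone. It contains $U\times\AA^1$, and the fibres of this pair
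at $1$ and $0$ are $(X,U)$ and $(N,U)$. By excision and invariant tubular neighbourhoods, the $h$-groups with supports of
these three pairs are those of the corresponding normal bundles relative to the complements of their zero sections.
By homotopy invariance, the restrictions from $\mathfrak X$ to both fibres are thus isomorphisms. We define $\theta$ as
the Thom isomorphism of Proposition~\ref{prop:thom}, followed by the resulting identification. Applying $\gamma$ to
the pullback of $E$ to $U\times\AA^1$, we get a class on $\mathfrak X$ which restricts to $\gamma(E)$ at $1$ and to
$\pm\kappa_N\otimes E$ at $0$. The formula follows.
\end{proof}

\begin{lm}\label{lm:devissage}
Assume that $U$ is as in Paragraph~\ref{num:family}. For a dense open $B^\circ\subset B$, put $U^\circ=U_{B^\circ}$ and
$X^\circ=X-(U-U^\circ)$. Then $\gamma$ induces surjections
$$
\Phi^i(F)\longrightarrow\colim_{B^\circ}\ \W^{i+c}_{G,U^\circ}(X^\circ,L)\hf
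$$
for all $i$. In particular, the target is zero for odd $i$.
\end{lm}

\begin{proof}
The target is a Witt group of the colimit of the derived categories of equivariant coherent sheaves on $X^\circ$ with
support in $U^\circ$. This colimit has a bounded $t$-structure. An object of its heart has a finite filtration by the
powers of the ideal of $U$, whose quotients are generically of the form $\iota_*E$. So it has finite length, the
semisimple objects are the $\iota_*E$ with $E\in\cA_F$, and by \eqref{eq:fli} the duality
$\mathrm R\mathcal Hom(-,L)[c]$ preserves the heart.

We now argue as in \cite[\S\S 5--6]{BW}. After a shift, a symmetric object $C$ of degree $i+c$ has a duality which
exchanges the cohomological degrees $n$ and $-n$ if $i$ is even, and $n$ and $-1-n$ if $i$ is odd. In the odd case,
$\tau_{\leq-1}C$ is a lagrangian. In the even case it is a sublagrangian, and $C$ is Witt equivalent to $H^0(C)$
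(see \cite[\S 4]{Bal}). In the heart, a simple subobject of a nondegenerate space is either isotropic, in which case
sublagrangian reduction decreases the length, or nondegenerate, in which case it splits off. So every class is
represented by a form on a semisimple object $\iota_*E$. By \eqref{eq:fli}, such a form comes from a form on $E$.
\end{proof}

\subsection{Conclusion}

\begin{thm}\label{thm:main}
Let $X$ be a $G$-variety, $Z\subset X$ a closed $G$-stable subset and $L$ an equivariant line bundle. Then the map
$$
\beta:\bW_{G,Z}(X,L)\hf\longrightarrow\bh\big(X(\CC),(X-Z)(\CC);L\big)
$$
is an equivalence.
\end{thm}

\begin{proof}
Let $C(X,Z)$ be the cofibre of $\beta$. We argue by induction on $\dim Z$, the case $Z=\emptyset$ being trivial.
Let $Z'\subset Z$ be closed, stable and nowhere dense. The localization sequences of both theories give a fibre sequence
$$
C(X,Z')\longrightarrow C(X,Z)\longrightarrow C(X-Z',Z-Z'),
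$$
whose first term vanishes by induction. So we may remove $Z'$. Both theories satisfy excision for open neighbourhoods
of the support, hence are additive for disjoint supports. We may therefore assume that $Z=U$ is as in
Paragraph~\ref{num:family}. Then $C(X,U)\simeq C(X^\circ,U^\circ)$ for all $B^\circ$, and it suffices to prove that
$\beta$ becomes an isomorphism in the colimit over $B^\circ$. Consider the maps
$$
\Phi^i(F)\xrightarrow{\ \gamma\ }\colim\W^{i+c}_{G,U^\circ}(X^\circ,L)\hf
\xrightarrow{\ \theta^{-1}\beta\ }\Psi^i(F).
$$
The first one is surjective by Lemma~\ref{lm:devissage}. The composite is an isomorphism by Lemma~\ref{lm:purity} and
Proposition~\ref{prop:generic}. Hence both maps are isomorphisms.
\end{proof}

Together with Proposition~\ref{prop:KO} and Paragraph~\ref{num:beta}, this gives Theorem~\ref{thm:A}.

\begin{cor}\label{cor:main}
There is a ring isomorphism $\W^0_G(\RR)\hf\simeq\RO(K)^-$, and there are natural isomorphisms of modules over this ring
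$$
\W^i_{G,Z}(X)\hf\simeq\KO^i_K\big(X(\CC),(X-Z)(\CC)\big)^-.
$$
\end{cor}

\begin{cor}\label{cor:pfister}
The ring $\W^*_G(X)$ is $2$-primary torsion if and only if no $G(\CC)$-orbit in $X(\CC)$ is stable under complex conjugation.
\end{cor}

\begin{proof}
If no orbit is stable, all isotropy groups of $K$ on $X(\CC)$ lie in $K^+$, and $h^*(X(\CC))=0$ by induction on cells.
If an orbit is stable, it contains a point $z$ such that $K_z$ is maximal compact in $\tG_z$, and then $K_z$ meets $K^-$.
The unit has a nonzero image in $h^0(Kz)=\RO(K_z)^-$, since its character is $1$.
\end{proof}

\begin{ex}\label{ex:gerbe}
Let $G=\ZZ/4$ act on $X=\Spec\CC$ through $\Gal(\CC/\RR)$. The stabilizer in $K=\ZZ/4\times\ZZ/2$ of a point of $X(\CC)$
is cyclic of order $4$, generated by an element of $K^-$. So no involution of $K^-$ has a fixed point, which means that the
stack $[X/G]$ has no real point. Nevertheless, $\W^0_G(X)\hf=\RO(\ZZ/4)^-=\ZZ\hf$.
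\end{ex}

\section{The equivariant Borel character}\label{sec:borel}

\subsection{The completion theorem}

\begin{num}\label{num:borel}
Fix a faithful representation $V$ of $G$, and let $E_m$ be the variety of injective linear maps $V\to\AA^m$. The group $G$
acts freely on it, and $X_m=(X\times E_m)/G$ is a smooth quasi-projective variety with $\W^*(X_m)=\W^*_G(X\times E_m)$.
For fixed $j$, the groups $H^j(X_m,\uW)$ are independent of $m\gg0$, and their common value is $H^j_G(X,\uW)$.

The isomorphism \eqref{eq:bo} comes from an isomorphism of motivic spectra (see \cite[\S 5]{DF} and \cite{ALP}). So it is
natural, and it also holds with supports. Applying it to the $X_m$, we get the \emph{equivariant Borel character}
$$
\bo:\W^i_G(X)_\QQ\longrightarrow\prod_{j\equiv i\ (4)}H^j_G(X,\uW)_\QQ.
$$
Let $F^n\subset\W^i_G(X)_\QQ$ consist of the classes whose restriction to each $X_m$ is supported in codimension at
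least $n$. By the Gersten resolution, cohomology of $\uW$ with supports in codimension $n$ vanishes in degrees less
than $n$, and any class of degree $j$ is supported in codimension $j$. Hence $F^n$ is the kernel of the composite of
$\bo$ with the projection to
$$
T_n=\bigoplus_{j\equiv i\ (4),\ j<n}H^j_G(X,\uW)_\QQ.
$$
\end{num}

\begin{num}\label{num:J}
Real $G$-torsors are classified by the $G(\CC)$-conjugacy classes of involutions in $\tG-G(\CC)$. There are finitely many
such classes, and each of them meets $K^-$. Let $(E,b)$ be a representation with an invariant form, and let $E^+$ be the real
representation of $K$ attached to it in Proposition~\ref{prop:KO}. Its twist by an involution $\sigma\in K^-$ is the
restriction of $b$ to the fixed space of $\sigma$ in $E^+\otimes\CC$. This space is
$\ker(\sigma-1|E^+)\oplus\sqrt{-1}\ker(\sigma+1|E^+)$, so the signature of the twist is $\tr(\sigma|E^+)$.

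By \cite[Th.~1.1 and Cor.~1.4]{MMW}, these signatures detect $H^0(BG,\uW)_\QQ$. Thus Corollary~\ref{cor:main} identifies
the ideal $J$ of the introduction with $\bigcap_\sigma J_\sigma$, where $J_\sigma\subset\RO(K)^-_\QQ$ is the ideal of
characters which vanish at $\sigma$.
\end{num}

\begin{thm}\label{thm:borel}
Let $X$ be a $G$-variety and $M=\W^i_G(X)_\QQ$. The filtrations $(F^n)$ and $(J^nM)$ define the same topology on $M$,
and $\bo$ induces isomorphisms $M/F^n\simeq T_n$ for all $n$. In particular, the assertions of Theorem~\ref{thm:B} hold.
\end{thm}

\begin{proof}
Let $\mathcal F$ be the family of subgroups $H\subset K$ such that $H\cap K^+=1$. It consists of the trivial group and
the groups $\langle\sigma\rangle$, for $\sigma\in K^-$ an involution. A subgroup outside $\mathcal F$ has no fixed point on
$E_m(\CC)$. The fixed points of a subgroup in $\mathcal F$ form a real or complex Stiefel manifold up to homotopy, whose
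connectivity tends to infinity with $m$. So the tame spaces $E_m(\CC)$ exhaust the universal space $E\mathcal F$.

We use the completion theorem of Adams, Haberly, Jackowski and May \cite{AHJM}. For a finite $K$-CW complex $Y$, it
states that the projection induces an isomorphism of pro-groups
$$
\big\{\KO^i_K(Y)/I_{H_1}\cdots I_{H_r}\big\}\longrightarrow\big\{\KO^i_K(Y\times E)\big\}.
$$
Here $H_1,\dots,H_r$ run over $\mathcal F$, the ideal $I_H$ is the kernel of $\RO(K)\to\RO(H)$, and $E$ runs over the finite
subcomplexes of $E\mathcal F$. We apply the exact functor $(-)^-\otimes\QQ$. The ideal $I_1$ contains $1-\varepsilon$, so it
becomes the unit ideal, and $I_{\langle\sigma\rangle}$ becomes $J_\sigma$. The finite products of the $J_\sigma$ are cofinal
with the powers of $J$. Using Corollary~\ref{cor:main} for $X$ and for the $X\times E_m$, we obtain an isomorphism of
pro-groups
$$
\{M/J^nM\}_n\longrightarrow\{\W^i(X_m)_\QQ\}_m.
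$$
By \eqref{eq:bo}, the target is isomorphic to $\{T_n\}_n$, because $H^j(X_m,\uW)$ stabilizes for fixed $j$ and vanishes
for $j>\dim X_m$.

Since we have a morphism of pro-groups, each $F^n$ contains some $J^{n'}M$. Since its kernel is pro-zero, each $J^nM$
contains some $F^{n'}$. Finally, its cokernel is pro-zero and the transition maps of $\{T_n\}$ are surjective, so that
$M\to T_n$ is surjective.
\end{proof}

\begin{ex}
For a constant finite group $G$, one has $K=G\times\ZZ/2$ and $\W^0_G(\RR)_\QQ=\RO(G)_\QQ$. The ideal $J$ consists of
the characters which vanish at every $g$ with $g^2=1$. It is idempotent, so it is equal to $\bigcap_nF^n$. The graded ring
thus has dimension the number of conjugacy classes of such elements, and not the number of real irreducible
representations. This resolves the discrepancy noted in \cite[\S 1.4]{MMW}.
\end{ex}

\begin{rem}
The $\gamma$-filtration defined by the rank is also proposed in \cite{MMW}, but it cannot be used in \eqref{eq:question}.
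Its first step contains $\langle-1\rangle-\langle1\rangle$, whose Witt class is $-2$. So its $n$-th step contains $2^n$, and
the associated graded ring is rationally zero.
\end{rem}

\subsection{Finite stabilizers}

\begin{thm}\label{thm:deloc}
Let $X$ be a $G$-variety with finite stabilizers. Then there are natural isomorphisms
$$
\big(\W^i_G(X)\oplus\W^{i+2}_G(X)\big)\otimes\CC\simeq
\bigoplus_{(g)\subset K^-}\ \bigoplus_{j\equiv i\ (2)}H^j\big(X(\CC)^g/Z_K(g),\CC\big).
$$
An element of $\W^0_G(\RR)$ acts on the summand of $(g)$ by the value of its character at $g$. In particular, the
$J$-adic completion retains exactly the summands with $g^2=1$.
\end{thm}

\begin{proof}
Put $Y=X(\CC)$. After inverting $2$, equivariant complex K-theory $\mathrm K^i_K(Y)$ is isomorphic to
$\KO^i_K(Y)\oplus\KO^{i+2}_K(Y)$ as an $\RO(K)$-module. By Corollary~\ref{cor:main}, the left-hand side is therefore
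$\mathrm K^i_K(Y)^-\otimes\CC$. The group $K$ acts on the tame space $Y$ with finite stabilizers. So the delocalized Chern
character (see \cite[\S 5]{AR}) identifies $\mathrm K^i_K(Y)\otimes\CC$ with the sum of the groups
$H^j(Y^g/Z_K(g),\CC)$, over all conjugacy classes $(g)$ of $K$ and all $j\equiv i \bmod 2$. A representation acts on the
summand of $(g)$ by its character at $g$. Taking the quotient by $1+\varepsilon$ keeps the classes contained in $K^-$.

For the last assertion, note that the real characters of $K$ separate $g$ from any element which is not conjugate to $g$
or $g^{-1}$. So the elements of $J$ all vanish at $g\in K^-$ if and only if $g$ is an involution.
\end{proof}

\end{document}
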